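# Normality of loci of curves with automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the locus in $\mathscr M_g$ defined by a finite group action to be normal at a given point. We use it to classify the non-normal hyperelliptic loci in every genus, and the solvable groups that give a non-normal locus with rational quotient. We also show that $\mathscr M_3$ has exactly eleven non-normal loci, correcting the earlier count of seven.

## 1. Introduction

Let a finite group $H$ act on a compact Riemann surface (a *curve*) of genus $g\ge2$. The curves admitting a topologically equivalent action form a closed irreducible subvariety $Z(H)\subset\mathscr M_g$, which we call a *locus*. It is denoted $\mathscr M_g(H,s,\theta)$ in [HPRR]. We write $D_m$ for the dihedral group of order $2m$.

### Previous results

González-Diez and Harvey [GH] described the normalisation of $Z(H)$. It can fail to be injective when a curve carries two topologically equivalent but non-conjugate groups. González-Diez [G] proved that this does not happen for groups of prime order with rational quotient. Non-normal examples with rational quotient were found by González-Diez–Hidalgo, Cirre, Carvacho and Hidalgo; see [HPRR, §1].

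The strongest results I know are those of Hidalgo, Paulhus, Reyes-Carocca and Rojas [HPRR], who address the general problem of finding the non-normal loci and their non-normal points. They give:

- lists, stated to be complete, of one non-normal locus in genus 2 and seven in genus 3;
- one non-normal hyperelliptic locus in each genus;
- examples with rational quotient for $D_{4n}$, for $C_{2n}$ with $n\ge3$ odd, and for $C_k^n$ with $n\ge3$.

Their lists treat injectivity of the normalisation as equivalent to normality. It is not. Near $y^2=x^5-x$, the space $\mathscr M_2$ is the quotient of the reflection representation of $S_4$. There $Z(D_6)$ is the image of the line $(w,w,w,-3w)$, which is the cusp $\operatorname{Spec}\mathbb C[w^2,w^3]$. The singularities in genus 2 are visible in the explicit computations of [Be, BS], and I claim no novelty for that genus.

### New results

For $K\le\operatorname{Aut}X$, put $d(K)=3h-3+r$, where $X/K$ has genus $h$ and $r$ branch points. Let $\widehat K$ be the largest subgroup of $\operatorname{Aut}X$ containing $K$ with $d(\widehat K)=d(K)$. It is the automorphism group of a general member of $Z(K)$, and $Z(\widehat K)=Z(K)$. Call $K$ *full* if $K=\widehat K$. Every locus is defined by a full group.

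Fix a locus $Z=Z(H)$ with $H$ full, and a point $[X]\in Z$. Let $G=\operatorname{Aut}X$, and let $\mathcal S$ be the set of subgroups of $G$ topologically equivalent to $H$. Take $H\in\mathcal S$ and put
$$N=N_G(H),\qquad V=H^1(X,T_X),\qquad W=V^H .$$
Let $\rho:\mathbb C[V]^G\to\mathbb C[W]^N$ be restriction, and $\rho_k$ its part of degree $k$. Consider two conditions.

**(I)** Any $H_1,H_2\in\mathcal S$ are conjugate in $\widehat{\langle H_1,H_2\rangle}$.

**(II)** $d(N)=d(G)$.

**Theorem A.**

1. If $Z$ is normal at $[X]$, then (I) and (II) hold.
2. The converse holds if $d(G)>0$ or $N\trianglelefteq G$.
3. At the remaining finitely many points, $Z$ is normal if and only if (I) and (II) hold and $\rho_k$ is onto for $2\le k\le|N/H|$.
4. Suppose the pair $(h,r)$ of $X/N$ is not $(0,3),(0,4),(1,1),(1,2)$ or $(2,0)$. Then $Z$ is normal at $[X]$ if and only if $|\mathcal S|=1$.

Thus normality usually requires the subgroup to be unique, not merely unique up to conjugacy. Part 3 is a finite linear-algebra test, since the Chevalley–Weil formula determines $V$. Section 6 shows that this test cannot be omitted.

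**Theorem B.** Let $g\ge2$, and let $Z$ be a positive-dimensional locus of hyperelliptic curves. Let $R\subset\mathrm{PGL}_2(\mathbb C)$ be the reduced automorphism group of its general member. Then $Z$ is non-normal exactly in the following cases:

1. $R=C_2$ or $C_3$;
2. $R=C_4$ and $g\not\equiv1\pmod3$;
3. $R=C_5$ or $A_4$, and $g\equiv0,5,9,14\pmod{15}$;
4. $R=D_m$ with $m\ge2$, and $\dim Z\ge2$;
5. $R=D_m$ with $m\ge2$, $\dim Z=1$, and either $3m\in\{2g,2g+2\}$ or
$$(m,g)\in\{(3,2),(3,3),(3,5),(4,3),(4,8),(5,5)\}.$$

A point $[X]\in Z$ is non-normal if and only if $|\mathcal S|\ge2$, except for the following normal points of one-dimensional loci:

- **(E1)** $R=D_m$, and $X$ is $y^2=x^{4m}-1$ or $y^2=x(x^{4m}-1)$;
- **(E2)** $R=D_2$, and $X$ is $y^2=x^5-x$.

In genus 3 we name loci by their generic groups. Let $G_{16},G_{48},G_{96},G_{168}$ be the full automorphism groups of plane quartics of those orders.

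**Theorem C.** There are exactly eleven non-normal loci in $\mathscr M_3$.

| Generic group | Dimension | Set of non-normal points |
|---|---|---|
| $C_2$, bielliptic † | 4 | $Z(C_2^2,\text{ quartic})\cup Z(S_3)$ |
| $C_2^2$, quartic | 3 | $Z(D_4)$ |
| $S_3$ ‡ | 2 | $Z(S_4)$ |
| $D_4$ † | 2 | $Z(G_{16})\cup Z(S_4)$ |
| $S_4$ † | 1 | the Fermat and Klein quartics |
| $C_2^2$, hyperelliptic † | 3 | $Z(C_2^3)\cup Z(D_6)$ |
| $C_4$ | 2 | $Z(C_2\times C_4)$ |
| $C_2^3$ | 2 | $Z(C_2\times D_4)$ |
| $C_2\times C_4$ ‡ | 1 | $y^2=x^7-x$ |
| $D_6$ ‡ | 1 | $y^2=x^8+14x^4+1$ |
| $C_2\times D_4$ ‡ | 1 | $y^2=x^8+14x^4+1$ |

The loci marked ‡ are stated to be normal in [HPRR]. Those marked † have more non-normal points than stated there.

Call $Z(H)$ a *genus-zero $H$-locus* if the defining action of $H$, full or not, has rational quotient.

**Theorem D.** Let $H$ be a non-trivial finite group.

1. If $H$ is neither perfect nor of prime order, there are infinitely many non-normal genus-zero $H$-loci with generic automorphism group $H$.
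2. For $p$ prime, every genus-zero $C_p$-locus is normal, with the single exception $(p,g)=(3,2)$.
3. If $H$ is simple, only finitely many genus-zero $H$-loci are non-normal.

In particular, the only non-trivial solvable groups with no non-normal genus-zero locus are the $C_p$ with $p\ne3$ prime.

Part 2 corrects Fact 1 in the introduction of [HPRR]. I do not decide which perfect groups have a non-normal genus-zero locus.

The link between normality and restriction of invariants in Lemma 1 is a standard idea of invariant theory, used by Luna, Richardson and Douglass–Röhrle [DR]. The main new observation is that its degree-one part forces $N\le G$ onto Singerman's list of inclusions, which also yields the converse.

## 2. Proof of Theorem A

We use the following standard facts [Br, GH]. The stabiliser of a point of Teichmüller space $T_g$ in $\mathrm{Mod}_g$ is the automorphism group of the corresponding curve. Topological equivalence is conjugacy in $\mathrm{Mod}_g$. For finite $K$, the fixed set $T_g^K$ is a connected manifold of dimension $d(K)$, with image $Z(K)$.

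By Cartan's linearisation, $T_g$ near a point over $[X]$ is $G$-equivariantly isomorphic to $V$ near $0$. So for $K\le G$ we have $\dim V^K=d(K)$. The group $\widehat K$ is the pointwise stabiliser of $V^K$, equivalently of $T_g^K$, and is the stabiliser of a general point of either. Normality can be tested on analytic germs, and the non-normal points form a closed set.

**Singerman's theorem** ([Si]; see also [MSSV]). *Suppose $K\lneq L\le\operatorname{Aut}X$ and $d(K)=d(L)>0$. Then $K\trianglelefteq L$, and $K$ has signature $(2;-)$, $(1;a,a)$, $(1;a)$ or $(0;a,a,b,b)$, where $a=b$ is allowed.*

In particular, an action with rational quotient and at least five branch points is full.

**Lemma 1.** *$Z$ is normal at $[X]$ if and only if $\mathcal S$ is one $G$-conjugacy class and $\rho$ is onto.*

*Proof.* The preimage of $Z$ in $T_g$ is the union of the $T_g^{H'}$ over all conjugates $H'$ of $H$ in $\mathrm{Mod}_g$. Near our point all stabilisers lie in $G$. Hence $(Z,[X])$ is the germ at the origin of $A/G$, where
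$$A=\bigcup_{H'\in\mathcal S}V^{H'}.$$
These subspaces have equal dimension, and they are distinct because each $H'$ is full. So the irreducible components of $A/G$ correspond to the conjugacy classes in $\mathcal S$. All pass through the origin, so normality forces a single class.

Assume there is one class. The coordinate ring of $A/G$ is then $\operatorname{im}\rho$. A general $w\in W$ has stabiliser $H$, so $\gamma w\in W$ implies $\gamma\in N$. The finite map $W/N\to A/G$ is therefore birational, and is the normalisation. It is an isomorphism near the origin exactly when $\operatorname{coker}\rho$ vanishes after localising there. As this module is graded, that means $\operatorname{coker}\rho=0$. ∎

**Lemma 2.** *Condition (I) holds if and only if $\mathcal S$ is one class and $W/N\to V/G$ is injective.*

*Proof.* We may assume that $\mathcal S$ is one class. For $\gamma\in G$, let $L_\gamma=\widehat{\langle H,\gamma H\gamma^{-1}\rangle}$. Condition (I) says that $\gamma\in L_\gamma N$ for every $\gamma$.

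Injectivity says that $\gamma^{-1}v\in Nv$, that is, $\gamma\in G_vN$, for every $\gamma$ and every $v\in W\cap\gamma W$. For such $v$ we have $G_v\supseteq L_\gamma$, with equality for general $v$. So the two conditions agree. ∎

**Lemma 3.**

(a) *If (I) holds and the members of $\mathcal S$ normalise one another, then $Z$ is normal at $[X]$. This includes the case $|\mathcal S|=1$.*

(b) *Suppose $\mathcal S$ is one class of size $\mu$, whose fixed spaces meet pairwise in $0$. Then $\rho_k$ is onto for $k\ge\mu-1$. In particular, $Z$ is normal at $[X]$ if $\dim Z=1$, $N\ne H$, and $\mathcal S$ is one class of size at most 3.*

(c) *If a $G$-submodule $U\subset V$ is defined over $\mathbb R$, then some $G$-invariant quadratic form on $V$ is non-degenerate on $U^H$.*

*Proof.* Let $W=W_1,\dots,W_\mu$ be the fixed spaces of the members of $\mathcal S$.

(a) The averaging projectors onto the $W_i$ commute. So in a suitable basis all $W_i$ are coordinate subspaces. Given $f\in\mathbb C[W]^N$, define $F$ on $A$ by $F(\gamma w)=f(w)$. By Lemma 2 this is well defined. It is $G$-invariant, and polynomial on each $W_i$.

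If a monomial is not identically zero on $W_i$ or on $W_j$, it has the same coefficient in $F|_{W_i}$ and $F|_{W_j}$, as one sees by restricting to $W_i\cap W_j$. These coefficients define a polynomial on $V$ extending $F$. Its $G$-average restricts to $f$, and Lemma 1 applies.

(b) For each $j\ge2$, any linear form on $W$ extends to one on $V$ vanishing on $W_j$. So every monomial of degree $k\ge\mu-1$ on $W$ extends to a form vanishing on all of $W_2,\dots,W_\mu$. Hence every $f\in\mathbb C[W]^N_k$ has such an extension $F$. The invariant $|N|^{-1}\sum_{\gamma\in G}F\circ\gamma$ restricts to $f$.

In the last assertion the $W_i$ are distinct lines. Since $N$ acts non-trivially on $W$, there are no invariants of degree one.

(c) Complexify an invariant positive definite form on a real model of $U$, and pull it back by an equivariant projection $V\to U$. ∎

*Proof of Theorem A.* Since $V^G\subseteq V^N=W^N$, the map $\rho_1$ is onto exactly when $d(G)=d(N)$. If $Z$ is normal at $[X]$, Lemma 1 therefore gives (II). It also shows that $\mathcal S$ is one class and $W/N\to V/G$ is a closed embedding, so Lemma 2 gives (I). This proves part 1.

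If (II) holds and $d(G)>0$, then $N\trianglelefteq G$ by Singerman's theorem. If $N\trianglelefteq G$, all conjugates of $H$ are normal subgroups of $N$. So Lemma 3(a) gives part 2.

Only finitely many curves of each genus have $d(G)=0$. By Noether's bound, $\mathbb C[W]^N$ is generated in degrees at most $|N/H|$. With Lemma 1 this gives part 3.

Under the hypothesis of part 4, (II) forces $N=G$, and (I) then forces $|\mathcal S|=1$. The converse is Lemma 3(a). ∎

## 3. Proof of Theorem B

Let $B\subset\mathbb P^1$ be the hyperelliptic branch set of $X$, of size $n=2g+2$. Bars denote quotients by the hyperelliptic involution. Thus $\bar G$ is the stabiliser of $B$ in $\mathrm{PGL}_2(\mathbb C)$, and $R=\bar H$. We apply $d$ and "full" to subgroups of $\bar G$ through their preimages.

For $1\ne K\le\bar G$, let $t(K)$ be the number of free $K$-orbits in $B$. Then $d(K)=t(K)-1$ if $K$ is cyclic, and $d(K)=t(K)$ otherwise. Non-free orbits are called *short*.

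The topological type of the preimage of $K$ is determined by, and determines, the isomorphism type of $K$ and the number of orbits of each size in $B$. Indeed, isomorphic finite Möbius groups are conjugate, the normaliser of $K$ permutes short orbits of equal size arbitrarily, and free orbits can be moved continuously.

The short orbits of $S_4$ and $A_5$ split under subgroups as follows.

| Subgroup | First orbit | Second orbit | Third orbit |
|---|---|---|---|
| $D_3<S_4$ | $6$ | $8=2+6$ | $12=3+3+6$ |
| $D_4<S_4$ | $6=2+4$ | $8$ | $12=4+8$ |
| $D_3<A_5$ | $12=6+6$ | $20=2+6+6+6$ | $30=3+3+6+6+6+6$ |
| $D_5<A_5$ | $12=2+10$ | $20=10+10$ | $30=5+5+10+10$ |
| $A_4<A_5$ | $12$ | $20=4+4+12$ | $30=6+12+12$ |

For dihedral groups we place the poles at $0,\infty$ and write $B^*=B\setminus\{0,\infty\}$.

### Step 1: the non-normal points

If $|\mathcal S|=1$, the point is normal. Suppose it is normal and $|\mathcal S|\ge2$. By Theorem A, $\bar N\ne\bar G$ and $d(\bar N)=d(\bar G)$. Since $R$ is full, $R\ne\bar N$.

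In a finite Möbius group, a non-normal subgroup with cyclic normaliser is self-normalising: the only cases are $C_2<D_k$ with $k$ odd, and $C_3<A_4$. So $\bar N$ is non-cyclic. Now $t(\bar G)=t(\bar N)\ge2t(\bar G)$, and hence $t(\bar N)=0$.

*Case $\bar G=A_5$.* By the table, every proper subgroup has a free orbit in $B$. This case is impossible.

*Case $\bar G=A_4$.* Here $\bar N=D_2$, so $B$ is the octahedron. Its stabiliser is $S_4$, a contradiction.

*Case $\bar G=S_4$.* Normal subgroups of $A_4$ are normal in $S_4$, so $\bar N\ne A_4$. By the table, $\bar N\le D_4$ and $B$ is the octahedron. We exclude three possibilities for $R$:

- $C_4$ and the normal $D_2$ have $d=0$.
- A $C_2$ fixing two vertices is not full, since it lies in a non-normal $D_2$ and both have $d=1$.
- A $C_2$ fixing no vertex has a normaliser with $t=1$.

So $R$ is a non-normal $D_2$, which is (E2). There $\mathcal S$ consists of three conjugates and $\bar N=D_4$. The point is normal by Lemma 3(b).

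*Case $\bar G=D_k$.* Here $R=D_m$ and $\bar N=D_{2m}$ with $k\ge4m$, where we allow $D_1=C_2$. The non-empty set $B^*$ has size divisible by $k$. It lies in the union of the two non-polar short orbits of $\bar N$, which is a regular $4m$-gon. So $k=4m$ and $B^*$ is that polygon.

If $m=1$, then $B$ is the octahedron, a contradiction. Otherwise we are in (E1). There $D_{4m}$ has two classes of subgroups $D_m$, each of size two, with $t=1$ and $t=2$ respectively. So $\mathcal S$ is one class of size two, and the point is normal by Lemma 3(b).

This proves the assertion about points. It remains to decide which loci contain a non-exceptional point with $|\mathcal S|\ge2$.

### Step 2: non-dihedral $R$

For $R=1,S_4,A_5$, we always have $|\mathcal S|=1$.

For $R=C_2$, take $B$ to be the regular $n$-gon. It has at least $n/2$ involutions of each of the two possible types, so $Z$ is non-normal.

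For $R=C_m$ with $m\ge3$, the type is determined by $n$, since $n=mt+e$ with $0\le e\le2$. The same holds for $R=A_4$, where $n=12t+6a+4b$ with $0\le a\le1$ and $0\le b\le2$. So $Z$ is non-normal exactly when some $n$-point set is invariant under a finite Möbius group containing two copies of $R$.

For $C_m$ with $m\ge6$ there is no such group. For $C_3$ the groups are those containing $A_4$. For $C_4$ the group is $S_4$, and for $C_5$ and $A_4$ it is $A_5$. The sizes of invariant sets are, for $j\ge0$,
$$\begin{aligned}
A_4:&\quad 12j+\{0,4,6,8,10,14\},\\
S_4:&\quad 24j+\{0,6,8,12,14,18,20,26\},\\
A_5:&\quad 60j+\{0,12,20,30,32,42,50,62\}.
\end{aligned}$$
With $n=2g+2$, these give respectively all $g$, all $g\not\equiv1\pmod 3$, and all $g\equiv0,5,9,14\pmod{15}$.

### Step 3: $R=D_m$ with $m\ge2$

Let $B^*$ consist of $t=\dim Z$ free orbits and $\delta\in\{0,1,2\}$ short orbits, and put $s=2t+\delta$.

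The dihedral group of the regular $ms$-gon contains $s$ subgroups $D_m$. If $s$ is odd, all have $\delta=1$. If $s$ is even, half have $\delta=0$ and half have $\delta=2$. So this polygon, with the poles added if required, gives a point of $Z$. If $t\ge2$ or $\delta=1$, the point has $|\mathcal S|\ge2$ and is not exceptional. This gives case 4, and the alternative $n\in\{3m,3m+2\}$ in case 5.

There remain the loci with $t=1$ and $\delta\in\{0,2\}$. For $m=2$ only $n=10$ remains, since for $n=6,8$ the poles can be chosen so that $\delta=1$.

Suppose $\bar G=D_k\supsetneq R$. Then $k/m$ divides $s$.

- If $s=2$, then $B^*$ is a regular $2m$-gon and $|\mathcal S|=1$.
- If $s=4$, then $D_{2m}\supset R$ preserves $B^*$. The two short $R$-orbits form one short $D_{2m}$-orbit, and the remaining $2m$ points must form the other. This is (E1).

So non-normal points occur only when $\bar G$ is polyhedral. If $m=2$ and $n=10$, then $\bar G=A_4$ and $|\mathcal S|=1$. If $m\ge3$, then $R$ is not normal in $\bar G$, and the point is non-normal by Step 1.

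By the table, $t=1$ occurs exactly for $m=3$ with $n=6,8,12$, for $m=4$ with $n=8,12,14,18$, and for $m=5$ with $n=12$. When $t=1$, the pair $(m,n)$ determines the type. Removing $(m,n)=(4,12),(4,14)$, which have $\delta=1$, leaves the six pairs in case 5. ∎

**Corollary.** *Every $\mathscr M_g$, $g\ge2$, contains a non-normal locus with bijective normalisation.*

*Proof.* Take the hyperelliptic curves with an automorphism of order 3. Here $R=D_3$ for $g=2,3$, and $R=C_3$ otherwise, so the locus is non-normal. Subgroups of order 3 in a finite Möbius group are conjugate, so $\mathcal S$ is one class at every point. By the proof of Lemma 1, the locus has one branch at every point. ∎

## 4. Proof of Theorem C

We use the classification of the loci in genus 3 and their inclusions [MSSV]; see also [D, §6.5]. The non-trivial automorphism groups of smooth plane quartics are
$$C_2,\ C_2^2,\ S_3,\ D_4,\ S_4;\qquad C_3,\ C_6,\ G_{16};\qquad C_9,\ G_{48},\ G_{96},\ G_{168}.$$
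Each defines exactly one locus with non-hyperelliptic general member. The last four loci are points.

### Hyperelliptic loci

The whole hyperelliptic locus is normal. For the other six positive-dimensional loci, the following table gives $|\mathcal S|$ for each non-cyclic $\bar G$. The last three columns are the hexagon with poles, the octagon and the cube.

| $H$ | $R,\ t(R)$ | $D_2$, $t=2$ | $D_2$, $t=1$ | $D_3$ | $D_4$ | $D_6$ | $D_8$ | $S_4$ |
|---|---|---|---|---|---|---|---|---|
| $C_2^2$ | $C_2,\ 4$ | 3 | 1 | 3 | 5 | 3 | 5 | 9 |
| $C_4$ | $C_2,\ 3$ | 0 | 2 | 0 | 0 | 4 | 4 | 0 |
| $C_2^3$ | $D_2,\ 2$ | 1 | 0 | 0 | 2 | 0 | 2 | 4 |
| $C_2\times C_4$ | $D_2,\ 1$ | 0 | 1 | 0 | 0 | 3 | 2 (E1) | 0 |
| $D_6$ | $D_3,\ 1$ | 0 | 0 | 1 | 0 | 1 | 0 | 4 |
| $C_2\times D_4$ | $D_4,\ 1$ | 0 | 0 | 0 | 1 | 0 | 1 | 3 |

Theorem B now gives the last six rows of Theorem C.

### The groups $C_2,C_2^2,S_3,D_4,S_4$

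Every involution of a smooth quartic is bielliptic, meaning that its quotient has genus one. Conversely, let one of these five groups act in genus 3 with all involutions bielliptic. Riemann–Hurwitz gives the respective signatures
$$(1;2^4),\quad(0;2^6),\quad(0;2^4,3),\quad(0;2^5),\quad(0;2^3,3).$$
The action is full by Singerman's theorem and contains no hyperelliptic involution. So it defines the quartic locus of that group.

An involution in genus 3 is bielliptic exactly when its determinant on $H^0(X,K_X)$ is $1$. Let $E\le G$ be generated by the bielliptic involutions. Then all involutions of $E$ are bielliptic. Since $H$ is generated by involutions, $\mathcal S$ is the set of all subgroups of $E$ isomorphic to $H$.

If $X$ is hyperelliptic, $E$ embeds in $\bar G$. None of its involutions fixes a point of $B$, since such an involution would lift to order 4. As $|B|=8$, the group $E$ is trivial or one of our five groups.

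So in all cases it suffices to inspect the twelve quartic groups. Among them:

- a group with two copies of $C_2$ contains $C_2^2$ or $S_3$;
- a group with two copies of $C_2^2$ contains $D_4$;
- a group with two copies of $S_3$ contains $S_4$;
- a group with two copies of $D_4$ contains $S_4$, or is $G_{16}$ or $G_{48}$, and in these last two cases the curve lies in $Z(G_{16})$;
- a group with two copies of $S_4$ is $G_{96}$ or $G_{168}$.

Hence the non-normal sets are contained in those stated.

Conversely, for the pairs $H<G$ given by $C_2<C_2^2$, $C_2^2<D_4$ and $D_4<G_{16}$, there are distinct normal copies of $H$, so (I) fails. For
$$C_2<S_3,\quad S_3<S_4,\quad D_4<S_4,\quad S_4<G_{96},\quad S_4<G_{168},$$
the full group $H$ is self-normalising, so (II) fails. Since the non-normal set is closed, the first five rows follow.

### The loci of $G_{16}$, $C_3$ and $C_6$ are normal

By the classification, $G$ is cyclic or equal to $H$ except at two curves. These are the Fermat quartic, which lies on $Z(G_{16})$, and
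$$X_{48}:\ x^4+y^3z+z^4=0,$$
which lies on all three loci.

The group $G_{16}$ equals $\widehat C$, where its centre $C\cong C_4$ consists of homologies and has signature $(0;4^4)$. The Fermat group has exactly three such groups of homologies, and they are conjugate. So $\mathcal S$ is one class of size at most 3, and $|N|\ge32$. Lemma 3(b) gives normality.

At $X_{48}$, the group $G$ is the central product of $\mathrm{SL}_2(3)$ and $\langle\tau\rangle\cong C_4$, where $\tau:x\mapsto ix$. Its signature is $(0;2,3,12)$. Its subgroup of order 16 is unique, which settles $G_{16}$.

Let $H=C_3$ be generated by $y\mapsto e^{2\pi i/3}y$. Then $N=H\times\langle\tau\rangle$, and $\mathcal S$ consists of the four Sylow 3-subgroups. Any two of them generate $\mathrm{SL}_2(3)$, which has signature $(0;3,3,6)$. So their fixed spaces meet in $0$, and $\rho_k$ is onto for $k\ge3$ by Lemma 3(b).

Identify $V$ with the quartic forms modulo the Jacobian ideal. It has basis
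$$x^2y^2,\quad x^2yz,\quad x^2z^2,\quad xyz^2,\quad xz^3,\quad yz^3.$$
Thus $W=\{a\,x^2z^2+b\,xz^3\}$. The only $N$-invariants of degree 1 or 2 are the multiples of $a^2$.

The $(-1)$-eigenspace $U=x^2\langle y^2,yz,z^2\rangle$ of $\tau$ is a representation of $G/\langle\tau^2\rangle\cong C_2\times A_4$. Elements of order 3 have trace zero on it. So as an $A_4$-module it is irreducible or the sum of the three linear characters, and in either case it is defined over $\mathbb R$. Lemma 3(c) gives $a^2\in\operatorname{im}\rho$. Hence $Z(C_3)$ is normal.

Finally, the cyclic subgroups of order 6 in $G$ are conjugate. For $H=C_6$ we have $W=\langle x^2z^2\rangle$ and $\mathbb C[W]^N=\mathbb C[a^2]$. The same quadratic form shows that $\rho$ is onto. ∎

## 5. Proof of Theorem D

**Part 1.** Choose a surjection $\phi:H\to\mathbb Z/p$ with $p$ prime. Its kernel $K$ is non-trivial. Choose $a\in H$ with $\phi(a)=1$. Choose non-identity generators $k_1,\dots,k_s$ of $K$, with repetitions allowed.

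The group $G=H\times\mathbb Z/p$ has the automorphism $\sigma(h,u)=(h,\phi(h)-u)$. It fixes $K\times0$ pointwise and exchanges the commuting elements $x=(a,0)$ and $y=(a,1)$. The generating vector
$$(x,x^{-1},y,y^{-1},k_1,k_1^{-1},\dots,k_s,k_s^{-1})$$
defines a $G$-cover $X\to\mathbb P^1$ with at least six branch points. So $X$ has genus at least 2, and $\operatorname{Aut}X=G$ for general branch points.

Applying $\sigma$ to the vector permutes its first four entries. These commute, so braid moves realise the permutation. Hence an orientation-preserving homeomorphism of $X$ induces $\sigma$ on $G$. The distinct normal subgroups $H_1=H\times0$ and $H_2=\sigma(H_1)$ are therefore topologically equivalent.

The cyclic cover $X/H_1\to X/G$ is branched only at the two points labelled $y^{\pm1}$, so $X/H_1$ is rational. The cover $X\to X/H_1$ has at least $p(2s+2)\ge8$ branch points, so $H_1$ is full. Condition (I) fails, and $Z(H_1)$ is non-normal. Letting $s$ grow gives infinitely many loci.

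**Part 2.** Let $P\le G=\operatorname{Aut}X$ have order $p$, rational quotient and $r$ branch points. We use two published results.

- All subgroups of order $p$ with rational quotient are conjugate in $G$ [G].
- If $P$ is not normal in $G$, then by Wootton's classification [W] one of the following holds:
  - (i) $G$ has a normal Sylow subgroup $C_p^2$, and $r=p\ge5$ or $r=2p\ge6$;
  - (ii) $(p,g,G)$ is $(3,2,\mathrm{GL}_2(3))$, $(3,3,G_{48})$, $(5,4,S_5)$ or $(7,3,G_{168})$.

Apply §2 to the full group $\widehat P$. By the first result, $\mathcal S$ is one class at every point of $Z$. Applying this at a general point of $T_g^{\langle H_1,H_2\rangle}$ gives (I).

If $P\trianglelefteq G$, then $|\mathcal S|=1$. In case (i), $P$ is full and its conjugates commute, so Lemma 3(a) applies.

In case (ii), the locus for $(p,g)=(3,2)$ is the one with $R=D_3$, which is non-normal by Theorem B. The locus for $(3,3)$ is normal by §4. The locus for $(7,3)$ is a point.

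For $(5,4)$ we have $r=4$, so $W$ is a line. The group $N_G(P)/P\cong C_4$ permutes the four branch points in one free orbit, so $d(N_G(P))=0$. Thus $N\supseteq N_G(P)$ acts non-trivially on $W$. All representations of $S_5$ are defined over $\mathbb R$, so $N$ acts by $\pm1$ and $\mathbb C[W]^N=\mathbb C[w^2]$. By Lemma 3(c), $\rho$ is onto.

**Part 3.** It suffices to bound the number $r$ of branch points, and we may assume $r\ge5$. Then $H$ is full, so a non-normal point has a second subgroup $H'\in\mathcal S$.

Put $k=[H:H\cap H']\ge2$ and $Y=X/(H\cap H')$. The function field of $Y$ is generated by two rational subfields of index $k$. The Castelnuovo–Severi inequality gives $g(Y)\le(k-1)^2$.

Since $H$ is simple, it acts faithfully on $H/(H\cap H')$. So $Y\to X/H$ is branched at all $r$ points, and
$$r\le2g(Y)-2+2k\le2k(k-1)<2|H|^2.\qquad∎$$

## 6. The extra test in Theorem A(3) is needed

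Let $L=\mathrm{PSL}_2(7)$ and $G=G_{48}\times L$. The factors have no common non-trivial quotient. So generating triples of types $(2,3,12)$ and $(2,3,7)$ combine to a generating triple $(\gamma_1,\gamma_2,\gamma_3)$ of $G$ of type $(2,3,84)$. This triangle group is maximal [Si], so we obtain a curve $X$ of genus 625 with $\operatorname{Aut}X=G$.

The subgroups of order 3 with fixed points are the conjugates of $H=\langle\gamma_3^{28}\rangle$, with 24 fixed points, and those of $\langle\gamma_2\rangle$, with 12. So $H$ is full, and $\mathcal S$ consists of the four Sylow 3-subgroups of $G_{48}$. Sylow's theorem gives (I). The normaliser $N=C_{12}\times L$ has signature $(0;3,28,84)$, which gives (II).

Let $\mathrm{St}$ be the 7-dimensional Steinberg representation of $L$. Its character is $-1,1,0$ on elements of order $2,3,7$. For $\gamma\ne1$, the holomorphic Lefschetz formula gives
$$|\operatorname{tr}(\gamma\mid V)|\le\sum_{\gamma P=P}|1-\zeta_P|^{-1},$$
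where $\zeta_P$ is the derivative of $\gamma$ at $P$. So for any irreducible two-dimensional $G_{48}$-module $F$, the multiplicity of $F\otimes\mathrm{St}$ in $V$ is at least
$$\frac{14\cdot1872}{8064}-\frac12-\frac4{3\sqrt3}-\frac1{12}\sum_{k=1}^{11}\frac1{\sin(\pi k/12)}>3.25-0.5-0.77-1.67>0.$$

Let $F_0$ be an irreducible two-dimensional $\mathrm{SL}_2(3)$-module with an $H$-fixed vector $e\ne0$. Let $\chi$ be a faithful character of $\langle\tau\rangle$. Then $V$ contains $F_0\otimes M$, where $M=(\chi\oplus\bar\chi)\otimes\mathrm{St}$.

As $\mathrm{St}$ is self-dual, there is a non-zero $(\langle\tau\rangle\times L)$-invariant $q\in S^2M$. The tensor $e^2\otimes q$ is a non-zero element of $(S^2W)^N$. Its $G$-average is zero, because $S^2F_0$ has no $\mathrm{SL}_2(3)$-invariants.

The averaging map $(S^2W)^N\to(S^2V)^G$ is dual to $\rho_2$, so $\rho_2$ is not onto. Hence $Z(H)$ is non-normal at $[X]$, although (I) and (II) hold.
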